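\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\VV{\mathcal{V}}
\def\Gr{{\sf Gr}\,}
\def\Proj{{\sf Proj}\,}

\begin{document}

\title{Projective Models of Non-commutative Ruled Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a surface over an algebraically closed field, and let $\sigma$ be an automorphism of $K$. We prove that $K(t;\sigma)$ is the function field of a smooth, strongly noetherian non-commutative projective scheme of finite GK-dimension if and only if $\sigma$ is induced by an automorphism of zero entropy of a smooth projective surface. We also show that some ruled threefolds of polynomial growth have no noetherian model, and that some noetherian threefolds are not dominated by any strongly noetherian projective scheme. The proofs rest on the fact that a noetherian graded domain determines canonical discrete valuations on every commutative subfield of its function field.
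\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Artin \cite{artin} has proposed a short list of function fields for non-commutative projective surfaces, and Van den Bergh's non-commutative $\mathbb{P}^1$-bundles \cite{p1} account for much of it. These bundles make sense over a base of any dimension, and Nyman \cite{nyman} proved that they satisfy Serre duality when the base is smooth and projective.

Any attempt to carry the birational classification beyond surfaces must first ask which division algebras are function fields of such well behaved spaces. For finitely generated commutative fields of characteristic zero, compactification and resolution of singularities show that all of them are. In this paper we answer the question for the ruled threefolds $K(t;\sigma)$, and find that both steps can fail. We begin with the terms needed to state the answer. The ground field $k$ is algebraically closed.

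\begin{definition}\label{def.model}
A {\bf graded domain} is a finitely generated, connected graded right Ore domain $A\neq k$. Its {\bf function field} $D(A)$ is the degree zero part of its graded quotient ring, and $A$ is a {\bf model} of $D(A)$. It is {\bf strongly right noetherian} if $R\otimes A$ is right noetherian for every commutative noetherian $k$-algebra $R$ \cite{asz}. A model is {\bf smooth} if it has finite GK-dimension and if, on both sides, it is strongly noetherian, it satisfies the condition $\chi$ of \cite{az}, and $\Proj A$ has finite global dimension.
\end{definition}

A smooth model satisfies Serre duality \cite{vdb,yzserre}. The strong noetherian property is the hypothesis under which Hilbert schemes are constructed in \cite{hilb}, and Chan and Nyman \cite{cn} impose it in their work on non-commutative Mori theory.

If $\sigma$ is a $k$-automorphism of a field $K$, let $K(t;\sigma)$ be the quotient division ring of $K[t;\sigma]$. When $K$ is the function field of a curve, $\sigma$ acts on the smooth projective curve, and $K(t;\sigma)$ always has a smooth model. One dimension higher, we prove the following (Theorem \ref{thm.main}).

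\begin{theorem}\label{thm.intro1}
Let $K$ be finitely generated of transcendence degree two over $k$. The following are equivalent:
\begin{enumerate}
\item $K(t;\sigma)$ has a smooth model;
\item $K(t;\sigma)$ embeds in $M_r(D(A))$ for some $r$ and some strongly right noetherian graded domain $A$ of finite GK-dimension;
\item $\sigma$ is induced by an automorphism of zero entropy of a smooth projective surface with function field $K$.
\end{enumerate}
\end{theorem}

The model we construct is a non-commutative $\mathbb{P}^1$-bundle over that surface. Thus the bundles of \cite{nyman} already supply every field $K(t;\sigma)$, with $K$ as above, that has a smooth model. By (2), nothing is gained from finite extensions, division subalgebras of finite index, or dominating spaces of higher dimension.

The failure of compactification and of resolution takes the following form (Theorems \ref{thm.heis} and \ref{thm.rs}).

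\begin{theorem}\label{thm.intro2}
\begin{enumerate}
\item The quotient division ring of the group algebra of the integral Heisenberg group does not embed in $M_r(D(A))$ for any right noetherian graded domain $A$.
\item Over $\mathbb{C}$, there is a noetherian graded domain of finite GK-dimension whose function field $\mathbb{C}(u,v)(t;\varphi)$ does not embed in $M_r(D(A))$ for any strongly right noetherian graded domain $A$.
\end{enumerate}
\end{theorem}

The obstructions come from a statement about arbitrary non-commutative projective schemes (Theorems \ref{thm.zeros} and \ref{thm.reg}).

\begin{theorem}\label{thm.intro3}
Let $A$ be a right noetherian graded domain, let $K\supset k$ be a subfield of $M_r(D(A))$, and let $G$ be the normalizer of $K$ in $GL_r(D(A))$.
\begin{enumerate}
\item To each $\pi\in K\setminus k$ one can attach, $G$-equivariantly, a finite non-empty set $\Sigma(\pi)$ of discrete valuations of $K$ at which $\pi$ vanishes.
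\item If $A$ is strongly right noetherian and $K$ is finitely generated, then all these valuations, for all $\pi$, are prime divisors on a single projective variety.
\item If, in addition, $K$ has transcendence degree two, then $G$ acts by automorphisms on a smooth projective surface with function field $K$.
\end{enumerate}
\end{theorem}

The difficulty is that $K$ need bear no relation to $A$. Our approach is to regard $\pi$ as a pencil on $\Proj A$, and to study lattices over $k[\pi]_{(\pi)}\otimes A$ inside the quotient ring. Modulo modules of smaller Krull dimension, the special fibre of a suitable lattice has finite length, and $\Sigma(\pi)$ consists of the valuations of $K$ which detect it. Flatness over a projective variety prevents these valuations from being exceptional.

The closest earlier work concerns graded subalgebras of $K[t,t^{-1};\sigma]$, in which $t$ has degree one and $K$ is the whole function field. In that setting Rogalski \cite{rog} related GK-dimension to the dynamics of $\sigma$, and Rogalski and Zhang \cite{rz} showed that a strongly noetherian algebra generated in degree one is, in large degree, a twisted homogeneous coordinate ring. The example in Theorem \ref{thm.intro2}(2) is a polynomial ring over an algebra of Rogalski and Sierra \cite{rs}. Yekutieli and Zhang \cite{yz} observed that one natural graded algebra attached to the Heisenberg group is not noetherian. These results concern models of a prescribed shape, while ours concern all models. We borrow Chevalley's argument for extending valuations, the classical proof that minimal surfaces are unique, the use of almost invariant subspaces in \cite{zhang}, and the use of invariant sets of divisors in \cite{cc}.

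We leave two questions open. We do not know whether ``strongly noetherian'' can be replaced in Theorem \ref{thm.intro1}(2) by ``noetherian and satisfying $\chi$''. In transcendence degree greater than two we obtain necessary conditions (Theorem \ref{thm.reg} and Proposition \ref{prop.growth}) and a sufficient one (Proposition \ref{prop.bundle}), but they do not match.

\subsection{Notation}
Modules are graded right modules, unadorned tensor products are over $k$, and all embeddings are unital and $k$-linear. We write $\Proj A$ for the quotient of $\Gr A$ by the direct limits of right bounded modules, and $\tau$ for the corresponding torsion functor. An automorphism of a smooth projective variety has {\bf zero entropy} if its eigenvalues on the N\'eron--Severi space are roots of unity.

In Sections \ref{sec.lat}--\ref{sec.growth}, $A$ is a right noetherian graded domain with graded quotient ring $Q$, and $D=Q_0$. We fix $r\geq 1$ and put
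$$L=A^r\subset E=Q^r.$$
The ring $M_r(D)$ acts on the left of $E$ by $A$-linear maps of degree zero. We fix a subfield $K$ of $M_r(D)$ containing $k$, with normalizer $G\subset GL_r(D)$. Thus $E$ is a $K\otimes A$-module. If $R$ is a localization of a finitely generated commutative $k$-algebra, then $R\otimes A$ is right noetherian by the Hilbert basis theorem. We use this without comment.

\section{Lattices}\label{sec.lat}

Fix $\pi\in K\setminus k$. It is transcendental over $k$, so $O=k[\pi]_{(\pi)}$ is a discrete valuation ring.

\subsection{A length function}
An $A$-submodule of $E$ is {\bf full} if it contains a non-zero homogeneous right multiple of every non-zero homogeneous element of $E$. The module $L$ is full, and fullness is preserved by finite intersections and by the action of $GL_r(D)$.

\begin{definition}
A {\bf lattice} is a full, finitely generated $O\otimes A$-submodule of $E$.
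\end{definition}

The graded pieces of a lattice $\Lambda$ are finite $O$-modules. By Nakayama's lemma, $\Lambda/\pi\Lambda$ is a non-zero noetherian $A$-module. Let $\alpha$ be the least ordinal which occurs as the Krull dimension of such a module. The $A$-modules whose finitely generated submodules have Krull dimension less than $\alpha$ form a localizing subcategory of $\Gr A$. Let $\ell(N)\in\mathbb{N}\cup\{\infty\}$ be the length of an $A$-module $N$ in the quotient category.

The function $\ell$ is additive on exact sequences, and its value on a directed union is the supremum of its values on the terms. It is finite on noetherian modules of Krull dimension at most $\alpha$. For an $O\otimes A$-module $N$, put
$$e(N)=\ell(N/\pi N).$$
Then $e(\Lambda)\geq1$ for every lattice, and $e(\Lambda)$ is finite for some lattice. Let $e_0$ be its least value. A lattice is {\bf minimal} if $e(\Lambda)=e_0$.

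\begin{lemma}\label{lem.e}
\begin{enumerate}
\item The function $e$ is additive on short exact sequences of modules without $\pi$-torsion.
\item If $N$ has no $\pi$-torsion and $\pi^mN\subset N'\subset N$, then $e(N')=e(N)$.
\item If $N$ is a directed union of submodules with $e\leq c$, then $e(N)\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow by reducing modulo $\pi$. In (2) we also have $\pi^mN'\subset\pi^mN\subset N'$, so by symmetry we may assume $e(N)<\infty$. Then $\ell(N/\pi N')$ is finite, and it equals both $\ell(N/N')+e(N')$ and $e(N)+\ell(\pi N/\pi N')$. Since $\pi N/\pi N'\cong N/N'$, the result follows.
\end{proof}

\begin{definition}
An $O\otimes A$-module is {\bf negligible} if $e$ vanishes on all its finitely generated submodules. For $O\otimes A$-submodules $N,N'$ of $E$, we write $N\preceq N'$ if $N/(N\cap N')$ is negligible.
\end{definition}

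\begin{lemma}\label{lem.negl}
A finitely generated module $N$ with $e(N)=0$ is negligible. Negligible modules are closed under subquotients, extensions and direct sums. A module killed by a power of $\pi$ is negligible if and only if $\ell$ vanishes on it.
\end{lemma}

\begin{proof}
Let $N'\subset N$, and choose $m$ so that $\pi^m$ kills the $\pi$-power torsion of $N/N'$. Then $N'\cap\pi^{m+1}N\subset\pi N'$, so $N'/\pi N'$ is a subquotient of $N/\pi^{m+1}N$. Hence $e(N')\leq(m+1)e(N)=0$. The other assertions follow from the right exactness of reduction modulo $\pi$ and the inequality $\ell(N/\pi^mN)\leq m\,e(N)$.
\end{proof}

It follows that $\preceq$ is transitive, and is preserved by arbitrary sums and by multiplication by elements of $K$. In particular, $N\preceq N'$ implies $RN\preceq RN'$ for every subring $R$ of $K$.

\subsection{Minimal lattices}

\begin{lemma}\label{lem.min}
Let $\Lambda$ be a minimal lattice.
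\begin{enumerate}
\item For every lattice $\Lambda'$ there is an $m\geq0$ with $\pi^m\Lambda\preceq\Lambda'$.
\item Every lattice contained in $K\Lambda$ is minimal.
\item If $N$ is an $O\otimes A$-module with $\Lambda\subset N\subset K\Lambda$, then $e(N)\leq e_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\Lambda'$, put $\Lambda''=\Lambda\cap\Lambda'[\pi^{-1}]$. This is a lattice, and $\Lambda/\Lambda''$ has no $\pi$-torsion. Thus $e_0=e(\Lambda'')+e(\Lambda/\Lambda'')$, which forces $e(\Lambda'')=e_0$ and $\Lambda\preceq\Lambda''$. Since $\Lambda''$ is finitely generated, $\pi^m\Lambda''\subset\Lambda'$ for some $m$. This proves (1).

If $\Lambda'\subset\Lambda$, then $\pi^m\Lambda''\subset\Lambda'\subset\Lambda''$, so $\Lambda'$ is minimal by Lemma \ref{lem.e}(2). If $\Lambda_1$ and $\Lambda_2$ are minimal, then so is $\Lambda_1\cap\Lambda_2$, and the sequence
$$0\to\Lambda_1\cap\Lambda_2\to\Lambda_1\oplus\Lambda_2\to\Lambda_1+\Lambda_2\to0$$
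shows that $\Lambda_1+\Lambda_2$ is minimal. Finally, $f\Lambda\cong\Lambda$ for $f\in K^\times$. A lattice in $K\Lambda$ lies in a finite sum of lattices $f\Lambda$, so (2) holds. Part (3) follows from (2) and Lemma \ref{lem.e}(3).
\end{proof}

\section{The zeros of a function}\label{sec.zeros}

We keep $\pi$ and $O$, and fix a minimal lattice $\Lambda$.

\begin{definition}
An $O$-subalgebra $R$ of $K$ is {\bf visible} if $\Lambda\not\preceq\pi R\Lambda$, or equivalently if $e(R\Lambda)>0$. We let $\Sigma(\pi)$ be the set of visible discrete valuation rings with fraction field $K$.
\end{definition}

If $R$ is not visible, then $R\Lambda\preceq\pi^mR\Lambda$ for every $m$. By Lemma \ref{lem.min}(1), visibility is therefore independent of the choice of $\Lambda$. The ring $O$ is visible, and $\pi$ is not a unit in any visible ring.

\begin{theorem}\label{thm.zeros}
The set $\Sigma(\pi)$ is finite and non-empty, and $g\Sigma(\pi)g^{-1}=\Sigma(g\pi g^{-1})$ for all $g\in G$.
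\end{theorem}

\begin{proof}
\noindent{\it Step 1: There is a maximal visible ring.} Let $R$ be the union of a chain of visible rings $R_i$. The module $\Lambda\cap\pi R\Lambda$ is finitely generated, so it equals $\Lambda\cap\pi R_i\Lambda$ for some $i$. Hence $R$ is visible. By Zorn's lemma there is a maximal visible ring $V$.

\medskip
\noindent{\it Step 2: $V$ is a valuation ring of $K$.} Suppose $f\in K^\times$ and neither $f$ nor $f^{-1}$ lies in $V$. Then $V[f]$ and $V[f^{-1}]$ are not visible. As $\Lambda$ is noetherian, there is an $m$ such that
\begin{equation}\label{eq.chev}
\Lambda\preceq\pi\sum_{i=0}^mf^iV\Lambda\qquad\text{and}\qquad\Lambda\preceq\pi\sum_{i=0}^mf^{-i}V\Lambda .
\end{equation}
The lattice $\Lambda'=\sum_{|j|\leq m}f^j\Lambda$ is minimal by Lemma \ref{lem.min}(2). Multiply the first relation in (\ref{eq.chev}) by $f^j$ for $-m\leq j\leq0$, and the second by $f^j$ for $0\leq j\leq m$. Summing, we get $\Lambda'\preceq\pi V\Lambda'$. This contradicts the visibility of $V$.

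\medskip
\noindent{\it Step 3: $V$ is discrete.} Let $f$ be a non-zero non-unit of $V$. By Lemma \ref{lem.min}(1), $\pi^m\Lambda\preceq f\Lambda$ for some $m$. If $f\in\pi^{m+1}V$, we would get $\Lambda\preceq\pi V\Lambda$. Hence $f$ divides $\pi^{m+1}$ in $V$.

Next we claim that $\ell(V\Lambda/fV\Lambda)\geq1$. Otherwise $f^{-1}V\Lambda\preceq V\Lambda$, and so $V[f^{-1}]\Lambda\preceq V\Lambda$. By maximality $V[f^{-1}]$ is not visible, whence
$$\Lambda\preceq\pi V[f^{-1}]\Lambda\preceq\pi V\Lambda,$$
a contradiction.

By Lemma \ref{lem.min}(3), $\ell(V\Lambda/\pi^nV\Lambda)\leq ne_0$. The claim now shows that a strict chain of principal ideals between $\pi^nV$ and $V$ has length at most $ne_0$. Thus every positive element of the value group has only finitely many positive elements below it. The value group is non-zero, so it is $\mathbb{Z}$, and $V\in\Sigma(\pi)$.

\medskip
\noindent{\it Step 4: $\Sigma(\pi)$ is finite.} Let $V_1,\dots,V_s\in\Sigma(\pi)$ be distinct, and put $R=\bigcap V_i$. By the approximation theorem, $R$ is a semilocal principal ideal domain whose localizations at maximal ideals are the $V_i$. Hence
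$$R\Lambda/\pi R\Lambda\cong\bigoplus_iV_i\Lambda/\pi V_i\Lambda ,$$
and $s\leq e(R\Lambda)\leq e_0$.

\medskip
\noindent{\it Step 5: Equivariance.} An element $g\in G$ acts on $E$ as an $A$-linear automorphism of degree zero, which is semilinear over $K$. It carries the lattices for $\pi$ bijectively to the lattices for $g\pi g^{-1}$, and induces $A$-linear isomorphisms of their special fibres. It therefore preserves $\alpha$, $e_0$, minimality and visibility.
\end{proof}

We will use visibility in the following form.

\begin{lemma}\label{lem.nak}
Let $V\in\Sigma(\pi)$ have uniformizer $\varpi$. Let $N$ be a finitely generated $R\otimes A$-submodule of $K\Lambda$ containing $\Lambda$, where $O\subset R\subset V$. Then $N\not\preceq\varpi VN$.
\end{lemma}

\begin{proof}
We have $VN\subset\varpi^{-a}V\Lambda$ for some $a$. If $N\preceq\varpi VN$, then $VN\preceq\varpi^mVN\subset\varpi^{m-a}V\Lambda$ for all $m$. For large $m$ this gives $\Lambda\preceq\pi V\Lambda$.
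\end{proof}

\section{Regularization}\label{sec.reg}

In this section $A$ is strongly right noetherian and $K$ is finitely generated over $k$.

\subsection{Flat varieties}
We call a normal projective variety $Y$ with function field $K$ {\bf flat} if $\OO_pL$ is flat over the local ring $\OO_p\subset K$ for every point $p$ of $Y$, closed or not.

If $Y$ is flat and $R\subset K$ is a local ring dominating $\OO_p$, then $R\otimes_{\OO_p}\OO_pL$ is flat over $R$, hence torsion-free. Therefore
\begin{equation}\label{eq.bc}
R\otimes_{\OO_p}\OO_pL=RL .
\end{equation}
In particular, a normal projective variety mapping birationally onto a flat one is flat.

\begin{lemma}\label{lem.flat}
A flat variety exists.
\end{lemma}

\begin{proof}
By \cite[Theorem E4.3]{hilb}, since $A$ is connected graded and strongly right noetherian, the functor of flat graded quotients of $L$ with a given Hilbert function is represented by a projective scheme. The surjection $K\otimes L\to KL$ defines a $K$-point of such a scheme. Choose a normal projective variety $Y$ with function field $K$ on which this point extends to a morphism. At $p\in Y$, the universal family gives an $\OO_p$-flat quotient of $\OO_p\otimes L$ with generic fibre $KL$. Being torsion-free, this quotient is $\OO_pL$.
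\end{proof}

\begin{proposition}\label{prop.div}
If $Y$ is flat, then for every $\pi\in K\setminus k$, every $V\in\Sigma(\pi)$ is the local ring of a prime divisor on $Y$.
\end{proposition}

\begin{proof}
Let $\varpi$ be a uniformizer of $V$ and let $\kappa$ be its residue field. By Lemma \ref{lem.min}(2), we may choose a minimal lattice $\Lambda$ inside $OL$.

\medskip
\noindent{\it Step 1: $V$ is a prime divisor on some variety.} Choose a normal projective $Y'$, mapping birationally onto $Y$, on which $\pi$ is a morphism to $\mathbb{P}^1$. Let $p$ be the centre of $V$ on $Y'$. Then $\pi$ lies in the maximal ideal of $\OO_p$. Suppose $\dim\OO_p\geq2$. By normality, there is a regular sequence $\pi,s$ in this maximal ideal.

Put $N=\OO_pL\cap K\Lambda$, a finitely generated $\OO_p\otimes A$-module containing $\Lambda$. The map $N/\pi N\to\OO_pL/\pi\OO_pL$ is injective, and $s$ acts injectively on the target by flatness. So $s$ is an injective $A$-linear endomorphism of $N/\pi N$. By Lemma \ref{lem.min}(3), $\ell(N/\pi N)$ is finite, and hence $\ell(N/(\pi N+sN))=0$. This gives
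$$N\preceq\pi N+sN\subset\varpi VN,$$
contrary to Lemma \ref{lem.nak}. Therefore $\dim\OO_p=1$ and $V=\OO_p$. In particular, $\kappa$ is finitely generated of transcendence degree $\dim Y-1$ over $k$.

\medskip
\noindent{\it Step 2: $V$ is not exceptional over $Y$.} Let $q$ be the centre of $V$ on $Y$, and suppose it has codimension at least two. Then $\kappa$ contains an element $\xi$ transcendental over the residue field $k(q)$.

This time put $N=VL\cap K\Lambda$, a finitely generated $V\otimes A$-module. By (\ref{eq.bc}),
$$N/\varpi N\subset VL/\varpi VL=\kappa\otimes_{k(q)}N_0,\qquad\text{where }N_0=k(q)\otimes_{\OO_q}\OO_qL .$$
Lemmas \ref{lem.nak} and \ref{lem.min}(3) give $0<\ell(N/\varpi N)\leq e_0$. Choose a finitely generated $A$-submodule $N_1$ of $N/\varpi N$ with $\ell(N_1)>0$. It lies in $W\otimes_{k(q)}N_0$ for some finite dimensional $k(q)$-subspace $W$ of $\kappa$.

Take a discrete valuation of $\kappa$ which is trivial on $k(q)$ and positive on $\xi$. It takes finitely many values on $W\setminus\{0\}$, so for large $m$ the sum $\sum_{i\geq0}\xi^{mi}W$ is direct. The $\kappa$-vector space $N/\varpi N$ then contains $\bigoplus_{i\geq 0}\xi^{mi}N_1$, on which $\ell$ is infinite. This is a contradiction, so $q$ has codimension one.
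\end{proof}

\subsection{The action of the normalizer}
A birational self-map of a normal variety is a {\bf pseudo-automorphism} if it permutes the local rings of the prime divisors.

\begin{theorem}\label{thm.reg}
Let $A$ be strongly right noetherian and let $K$ be finitely generated.
\begin{enumerate}
\item If $K$ has transcendence degree two, then $G$ acts by automorphisms on a smooth projective surface with function field $K$.
\item If $K$ is purely transcendental over $k$, of any degree, then $G$ acts by pseudo-automorphisms on a normal quasi-projective variety $U$ with function field $K$ and $\Gamma(U,\OO_U)=k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\VV$ be the union of the sets $\Sigma(\pi)$ for $\pi\in K\setminus k$, and let $Y$ be flat. By Proposition \ref{prop.div}, we may regard $\VV$ as a set of prime divisors on $Y$. By Theorem \ref{thm.zeros}, it is stable under $G$, and
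\begin{equation}\label{eq.pole}
\text{every non-constant function has a pole along some member of }\VV.
\end{equation}

We first prove (2). Since $Y$ is rational, its class group is finitely generated. By (\ref{eq.pole}), the prime divisors outside $\VV$ are linearly independent in it, so there are finitely many of them. Let $U$ be the complement of their union. The prime divisors of $U$ are the members of $\VV$, and (2) follows.

To prove (1), we may take $Y$ smooth. Contract $(-1)$-curves which are not in $\VV$ until none remain. The resulting smooth projective surface, still denoted $Y$, need not be flat, but all members of $\VV$ are curves on it. Let $K_Y$ be its canonical divisor.

We claim that every irreducible curve $C$ on $Y$ with $K_Y\cdot C<0$ lies in $\VV$. If $C^2<0$, then $C$ is a $(-1)$-curve, so this holds by construction. If $C^2\geq0$, Riemann--Roch shows that $h^0(mC)\geq2$ for large $m$. Thus some non-constant function has poles only along $C$, and $C\in\VV$ by (\ref{eq.pole}).

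Now suppose an element of $G$ induces a birational map $\sigma$ of $Y$ which is not a morphism. Let $a:Z\to Y$ be a shortest sequence of point blow-ups for which $b=\sigma a$ is a morphism. The last exceptional curve $C'$ is not contracted by $b$; let $C=b(C')$. We have $K_Z=b^*K_Y+\Delta$ with $\Delta$ effective and $b$-exceptional, so
$$K_Y\cdot C=K_Z\cdot C'-\Delta\cdot C'\leq-1 .$$
Hence $C\in\VV$. As $\VV$ is stable under $G$, the valuation of $K$ defined by $C'$ through $a$ is also in $\VV$. But this valuation is exceptional over $Y$, a contradiction. Every element of $G$ therefore acts as a morphism, and hence as an automorphism.
\end{proof}

\section{Growth of degrees}\label{sec.growth}

Here we assume only that $A$ is right noetherian and that $K$ is finitely generated. Let $Y$ be a normal projective variety with function field $K$, and fix an ample divisor on it. For $f\in K^\times$, let $\deg f$ be the degree of the polar divisor of $f$. Put $h(n)=\dim_kA_n$.

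\begin{lemma}\label{lem.height}
There is a constant $c$ with the following property. If $f\in K^\times$, and if $a$ and $fa$ both lie in $L_n$ for some $a\neq0$, then $\deg f\leq c\,h(n)$.
\end{lemma}

\begin{proof}
The kernel $J$ of $K\otimes L\to E$ has finitely many homogeneous generators $\rho_i$ over $K\otimes A$. Choose an effective divisor $\Delta$ such that their coordinates, in a homogeneous $k$-basis of $L$, lie in $H^0(Y,\OO(\Delta))$. The elements $\rho_ia'$, with $a'\in A$, have the same property. Hence $J_n$ has a $K$-basis $w_1,\dots,w_m$ with coordinates in $H^0(Y,\OO(\Delta))$, where $m\leq rh(n)$.

Let $b=fa\in L_n$. Then $1\otimes b-f\otimes a\in J_n$, while $1\otimes a\notin J_n$. In the exterior algebra of $K\otimes L_n$ we get
$$w_1\wedge\dots\wedge w_m\wedge b=f\cdot(w_1\wedge\dots\wedge w_m\wedge a)\neq0 .$$
Thus $f$ is a ratio of two elements of $H^0(Y,\OO(m\Delta))$, and $\deg f\leq rh(n)\deg\Delta$.
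\end{proof}

\begin{proposition}\label{prop.growth}
Suppose $A$ has finite GK-dimension. For $g\in G$ and $f\in K^\times$, the numbers $\deg(g^jfg^{-j})$, $j\geq 0$, are bounded by a polynomial in $j$.
\end{proposition}

\begin{proof}
Choose a common right denominator $d\in A_s$, with $s\geq1$, for the entries of $g$, $g^{-1}$ and $f$. Each of these matrices maps $(dA_{n-s})^r$ injectively into $L_n$, and $(dA_{n-s})^r$ has codimension $r(h(n)-h(n-s))$ in $L_n$. By induction on $m$, if $w$ is a product of $m$ of these matrices, then
$$\{a\in L_n: wa\in L_n\}$$
has codimension at most $mr(h(n)-h(n-s))$ in $L_n$.

For large $m$, some $n\in\{s,2s,\dots,m^2s\}$ satisfies $m(h(n)-h(n-s))<h(n)$. Otherwise we would have $h(m^2s)\geq(1+1/m)^{m^2}\geq2^m$, whereas $h$ is bounded by a polynomial. For this $n$, the subspace displayed above is non-zero. Taking $w=g^jfg^{-j}$ and $m=2j+1$, Lemma \ref{lem.height} gives $\deg w\leq c\,h(n)$ with $n\leq(2j+1)^2s$.
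\end{proof}

\begin{corollary}\label{cor.entropy}
Suppose $A$ has finite GK-dimension, $Y$ is a smooth surface, and $g\in G$ induces an automorphism $\sigma$ of $Y$. Then $\sigma$ has zero entropy.
\end{corollary}

\begin{proof}
Take $f$ whose polar divisor is a very ample divisor $H$. By Proposition \ref{prop.growth}, $(\sigma^j)^*H\cdot H$ has polynomial growth. The nef classes of $H$-degree at most one form a compact set, and $H$ is an interior point of the nef cone. Hence the norm of $(\sigma^j)^*$ on the N\'eron--Severi space has polynomial growth. Since $\sigma^*$ is an automorphism of a lattice, Kronecker's theorem shows that its eigenvalues are roots of unity.
\end{proof}

\section{Non-commutative $\mathbb{P}^1$-bundles}

We now construct smooth models. Let $\sigma$ be an automorphism of zero entropy of a smooth projective variety $Y$ of dimension $d\geq1$, with function field $K$. Let $\LL$ be very ample, put $\LL_m=\LL\otimes\sigma^*\LL\otimes\dots\otimes(\sigma^{m-1})^*\LL$, and let
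$$B=\bigoplus_{m\geq0}H^0(Y,\LL_m)t^m\subset K[t;\sigma]$$
be the twisted homogeneous coordinate ring. We use the following known facts, which hold on both sides.
\begin{itemize}
\item $\LL$ is $\sigma$-ample, and $B$ has finite GK-dimension \cite{keeler}. In particular, $H^q(Y,\LL_m)=0$ for $q>0$ and $m\gg0$.
\item $\Proj B$ is equivalent to the category of quasi-coherent sheaves on $Y$, and the cohomology of $B(m)$ in $\Proj B$ is that of $\LL_m$ \cite{av}. As $\LL_m$ is globally generated, $B_mB$ has finite codimension in $B$.
\item $B$ is strongly noetherian \cite[Proposition 4.13]{asz}.
\end{itemize}

Let $S=B[u,v]$, with $u$ and $v$ central. Grade $S$ by $\mathbb{Z}^2$, giving $B_m$, $u$ and $v$ the degrees $(m,0)$, $(-1,1)$ and $(-2,1)$. Put
$$A=\bigoplus_{n\geq 0}A_n,\qquad A_n=S_{(0,n)}=\bigoplus_{i+j=n}B_{i+2j}u^iv^j .$$
Geometrically, $\Proj A$ is the non-commutative $\mathbb{P}^1$-bundle over $Y$ associated to the split bimodule $\LL_\sigma\oplus\LL_\sigma^{\otimes2}$. We verify the properties we need directly.

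\begin{proposition}\label{prop.bundle}
The algebra $A$ is a smooth model of $K(t;\sigma)$.
\end{proposition}

\begin{proof}
For $R$ commutative noetherian, $R\otimes A$ is the degree zero part of the noetherian ring $R\otimes S$ for the first grading. So $A$ is strongly noetherian. It has finite GK-dimension because $S$ does. Put $w=tv/u$. Then $A\subset K[w;\sigma][tu;\sigma]$, and ratios of elements of $A_1$ generate $K(w;\sigma)$. Hence $D(A)\cong K(t;\sigma)$. We check the remaining conditions on the right; the left is symmetric.

\medskip
\noindent{\it Step 1: We describe $\Proj A$.} The functor $M\mapsto M'=\bigoplus_nM_{(0,n)}$ from bigraded $S$-modules to $\Gr A$ is exact and has a fully faithful right adjoint, so it is a quotient functor. We claim that $M'$ is torsion if and only if every element of $M$ is killed by $B_{\geq m}u^m$ and $B_{\geq m}v^m$ for some $m$.

The condition is sufficient, since $A_n\subset B_{\geq m}u^mS+B_{\geq m}v^mS$ for $n\geq2m$. Conversely, suppose $M'$ is torsion and $x\in M_{(a,b)}$. Then $(xS)'$ is a finitely generated torsion $A$-module. So $x$ is killed by $B_{n-a}u^n$ and $B_{2n-a}v^n$ for large $n$. The claim follows, because $B_mB$ has finite codimension in $B$ for all $m$.

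Let ${\sf C}$ be the quotient of the category of bigraded $S$-modules by the $B_{\geq1}$-torsion modules. Its objects are sequences $(F_n)_{n\in\mathbb{Z}}$ in $\Proj B$ with commuting maps $u:F_n\to F_{n+1}(-1)$ and $v:F_n\to F_{n+1}(-2)$. By the claim, $\Proj A$ is the quotient of ${\sf C}$ by its $(u,v)$-torsion objects.

\medskip
\noindent{\it Step 2: $\Proj A$ has finite global dimension.} The functor $F\mapsto F_n$ from ${\sf C}$ to $\Proj B$ has an exact left adjoint, obtained by tensoring with $k[u,v]$. Every object of ${\sf C}$ has a Koszul resolution of length two by direct sums of objects induced in this way. Hence ${\sf C}$ has global dimension at most $d+2$.

The category ${\sf C}$ is locally noetherian and $u,v$ are central. By the Artin--Rees lemma, the $(u,v)$-torsion objects are closed under essential extensions. Therefore the quotient functor ${\sf C}\to\Proj A$ preserves injectives, and $\Proj A$ has global dimension at most $d+2$. Moreover, the derived functor of localization at $(u,v)$ is the \v{C}ech complex $F[u^{-1}]\oplus F[v^{-1}]\to F[(uv)^{-1}]$.

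\medskip
\noindent{\it Step 3: $A$ satisfies $\chi$.} In degrees $n\geq0$, the \v{C}ech complex of $k[u,v]$ is a resolution of $k[u,v]_n$. By Step 2, for $n\geq0$ we get
$$H^q(\Proj A,A(n))\cong\bigoplus_{i+j=n}H^q(Y,\LL_{i+2j}).$$
For large $n$ this vanishes when $q>0$, and it is $A_n$ when $q=0$. Thus every $\operatorname{R}^q\tau(A)$ is right bounded. Since $\tau$ has finite cohomological dimension, descending induction on $q$ shows that $\operatorname{R}^q\tau(M)$ is right bounded for every finitely generated $M$. This is the condition $\chi$, by \cite[Corollary 3.6 and Proposition 3.11]{az}.
\end{proof}

\begin{theorem}\label{thm.main}
Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem \ref{thm.intro1} are equivalent.
\end{theorem}

\begin{proof}
It is clear that (1) implies (2), and (3) implies (1) by Proposition \ref{prop.bundle}. Assume (2). Then $K$ is a subfield of $M_r(D(A))$, and $t$ is an element of its normalizer which induces $\sigma$. By Theorem \ref{thm.reg}(1), $\sigma$ is an automorphism of a smooth projective surface. It has zero entropy by Corollary \ref{cor.entropy}.
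\end{proof}

\section{Function fields without models}

\subsection{Compactification}
Let $\mathbb{H}$ be the group generated by $x$, $t$ and a central element $z$, subject to $txt^{-1}=zx$. The algebra $k\mathbb{H}$ is a noetherian domain of global dimension three and polynomial growth. Its quotient division ring is
$$D_{\mathbb H}=k(x,z)(t;\sigma),\qquad\sigma(x)=zx,\quad\sigma(z)=z .$$
The Rees algebra of the word length filtration is a model of $D_{\mathbb H}$ of finite GK-dimension.

\begin{theorem}\label{thm.heis}
Let $A$ be a right noetherian graded domain.
\begin{enumerate}
\item If $x,t\in D(A)^\times$ and $z=txt^{-1}x^{-1}$ commutes with $x$ and $t$, then $z\in k$.
\item $D_{\mathbb H}$ does not embed in $M_r(D(A))$ for any $r$.
\end{enumerate}
In particular, $k\mathbb{H}$ has no connected filtration whose associated graded ring is right noetherian.
\end{theorem}

\begin{proof}
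Suppose either statement fails. Then $K=k(x,z)$ is a subfield of $M_r(D(A))$ normalized by $t$, and $z\notin k$. Since $t$ commutes with $z$, it permutes the finite non-empty set $\Sigma(z)$ of Theorem \ref{thm.zeros}. Some power $t^m$, with $m\geq1$, therefore preserves a discrete valuation $\nu$ of $K$ with $\nu(z)>0$. But then
$$\nu(x)=\nu(t^mxt^{-m})=m\nu(z)+\nu(x),$$
which is absurd. For the last assertion, the Rees algebra of such a filtration would be a right noetherian model of $D_{\mathbb H}$.
\end{proof}

\subsection{Resolution}
Let $k=\mathbb{C}$ and $K=\mathbb{C}(u,v)$. For $\rho,\theta\in\mathbb{C}^\times$, let $\varphi$ be the composite of the automorphisms
$$(u,v)\mapsto(uv,v)\quad\text{and}\quad(u,v)\mapsto\left(\frac{(\rho+1)u+\rho-1}{(\rho-1)u+\rho+1},\ \frac{(\theta+1)v+\theta-1}{(\theta-1)v+\theta+1}\right)$$
considered in \cite{rs}. Let $R$ be the subalgebra of $K[t;\varphi]$ generated by $t$, $ut$, $vt$ and $uvt$. Rogalski and Sierra \cite{rs} prove that if $\rho$ and $\theta$ are algebraically independent over $\mathbb{Q}$, then $R$ is left and right noetherian of GK-dimension four. We fix such $\rho$ and $\theta$.

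\begin{theorem}\label{thm.rs}
The polynomial ring $R[s]$, with $\deg s=1$, is a noetherian model of $K(t;\varphi)$ of GK-dimension five. The division ring $K(t;\varphi)$ does not embed in $M_r(D(A))$ for any $r$ and any strongly right noetherian graded domain $A$.
\end{theorem}

\begin{proof}
Since $R[s,s^{-1}]_0\cong R$, the function field of $R[s]$ is the quotient division ring of $R$, which is $K(t;\varphi)$. This gives the first assertion.

The function $\varphi(v)$ is fractional linear in $v$, and $\varphi(u)$ is fractional linear in $u$ over $\mathbb{C}(v)$. Hence the degree of $\varphi^n$ grows at most linearly in $n$. If it were bounded, then $R_nt^{-n}$ would consist of rational functions of degree $O(n)$ with a common denominator. This would give $\dim R_n=O(n^2)$, whereas $R$ has GK-dimension four.

By \cite[Theorem 0.2]{df}, a birational self-map of a complex projective surface whose degrees are unbounded and grow at most linearly is not conjugate to an automorphism of a smooth projective surface. The second assertion now follows from Theorem \ref{thm.reg}(1).
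\end{proof}

\begin{remark}
There is a third way in which a model can fail to exist. Let $\sigma$ be an automorphism of positive entropy of a smooth projective surface $Y$. The non-commutative $\mathbb{P}^1$-bundle of $\OO_Y\oplus(\OO_Y)_\sigma$ satisfies Serre duality by \cite{nyman}. Nevertheless, by Corollary \ref{cor.entropy}, $k(Y)(t;\sigma)$ has no right noetherian model of finite GK-dimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{artin} M. Artin, {\it Some problems on three-dimensional graded domains}, Representation Theory and Algebraic Geometry (Waltham, MA, 1995), London Math. Soc. Lecture Note Ser. 238, 1997.

\bibitem{asz} M. Artin, L. W. Small and J. J. Zhang, {\it Generic flatness for strongly noetherian algebras}, J. Algebra 221 (1999).

\bibitem{av} M. Artin and M. Van den Bergh, {\it Twisted homogeneous coordinate rings}, J. Algebra 133 (1990).

\bibitem{az} M. Artin and J. J. Zhang, {\it Noncommutative projective schemes}, Adv. Math. 109 (1994).

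\bibitem{hilb} M. Artin and J. J. Zhang, {\it Abstract Hilbert schemes}, Algebr. Represent. Theory 4 (2001).

\bibitem{cc} S. Cantat and Y. de Cornulier, {\it Commensurating actions of birational groups and groups of pseudo-automorphisms}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem{cn} D. Chan and A. Nyman, {\it Non-commutative Mori contractions and $\mathbb{P}^1$-bundles}, Adv. Math. 245 (2013).

\bibitem{df} J. Diller and C. Favre, {\it Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001).

\bibitem{keeler} D. S. Keeler, {\it Criteria for $\sigma$-ampleness}, J. Amer. Math. Soc. 13 (2000).

\bibitem{nyman} A. Nyman, {\it Serre duality for non-commutative $\mathbb{P}^1$-bundles}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{rog} D. Rogalski, {\it GK-dimension of birationally commutative surfaces}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{rs} D. Rogalski and S. J. Sierra, {\it Some projective surfaces of GK-dimension 4}, Compos. Math. 148 (2012).

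\bibitem{rz} D. Rogalski and J. J. Zhang, {\it Canonical maps to twisted rings}, Math. Z. 259 (2008).

\bibitem{vdb} M. Van den Bergh, {\it Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997).

\bibitem{p1} M. Van den Bergh, {\it Non-commutative $\mathbb{P}^1$-bundles over commutative schemes}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{yzserre} A. Yekutieli and J. J. Zhang, {\it Serre duality for noncommutative projective schemes}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem{yz} A. Yekutieli and J. J. Zhang, {\it Homological transcendence degree}, Proc. London Math. Soc. 93 (2006).

\bibitem{zhang} J. J. Zhang, {\it On lower transcendence degree}, Adv. Math. 139 (1998).

\end{thebibliography}

\end{document}
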